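\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\m{M_\Gamma}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\U{\mathcal U}

\begin{document}

\title{A short proof of the analyticity of canonical maps for the modular mating family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For parameters $a$ in the Klein combination locus $\K$ but outside the modular Mandelbrot set $\m$, the critical value of the correspondence $\F_a$ determines a point of the modular surface. Bullett, Lomonaco, Lobato do Nascimento, Suarez Navarro and Ratis Laude proved that every continuous lift of this point to the hyperbolic plane depends analytically on $a$. We give a short proof of their theorem. We construct a holomorphic local inverse by a quasiconformal deformation, and we treat the critical relation parameters by Rad\'o's theorem. No fundamental domain has to be moved or modified. The proof also shows that the lift has non-zero derivative away from the critical relations.
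\end{abstract}

\section{Introduction}\label{intro}

Let $Q(Z)=Z^3-3Z$ and, for $a\in\C\setminus\{1\}$, let $J_a$ be the M\"obius involution fixing $1$ and $a$. The $(2:2)$ holomorphic correspondences $\F_a:Z\to W$ given by
$$Z^2+Z\,J_a(W)+J_a(W)^2=3$$
go back to Bullett and Penrose \cite{BP}. When $a$ belongs to the {\it Klein combination locus} $\K$, the sphere splits into a regular set $\Omega_a$ and a limit set. Bullett and Lomonaco \cite{BL} showed that for $a$ in the connectedness locus $\m$, the {\it modular Mandelbrot set}, $\F_a$ is a mating of a parabolic quadratic rational map with $PSL(2,\Z)$.

For $a\in\K\setminus\m$ the critical value $v_a$ lies in $\Omega_a$, and the grand orbits in $\Omega_a$ form a copy of the modular surface $\HH/PSL(2,\Z)$. Bullett, Lomonaco, Lobato do Nascimento, Suarez Navarro and Ratis Laude \cite{T} lift the position of $v_a$ on this surface to the upper half-plane $\HH$. They obtain an analogue $\Psi$ of the Douady--Hubbard uniformization \cite{DH} of the complement of the Mandelbrot set, and use it to tessellate parameter space. They call any continuous lift of this position a {\it canonical map}; thus $\Psi$ and its branches are canonical. Their main theorem \cite[Theorem 5.1]{T} says that every canonical map is analytic. Below we give a simpler proof of this statement (Theorem \ref{main}).

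The proof in \cite{T}, the only earlier one we know of, varies $a$ and carries a fundamental domain along. This requires a holomorphic motion of the domain, built in pre-Fatou coordinates at the parabolic point and extended by S\l odkowski's theorem, and a smoothing of the boundary to make it quasiconformally removable. The motion is transferred to a Beltrami equation on $\HH$, where the rigidity of the modular group is applied. Finally, the parameters with a critical relation are removed on the grounds that they form a discrete set.

We go in the opposite direction. We identify the modular surface with $\C$, push the point representing $v_{a_0}$ through a small displacement $t$, and pull the resulting conformal structure back to the dynamical plane. Straightening it gives a member $\F_{a(t)}$ of the family, with $a(t)$ holomorphic in $t$, whose critical value has been displaced by exactly $t$. So the map under study has a holomorphic local inverse. This is possible unless $v_{a_0}$ lies over a cone point, and Rad\'o's theorem takes care of those parameters without any information on how they are distributed. Besides Rad\'o's theorem, the tools are normal families and the measurable Riemann mapping theorem with parameters, which is also used in \cite{T}.

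Inverting a parameter map by deformation is a well-known device. It is the idea of the Douady--Hubbard--Sullivan parametrization of hyperbolic components by the multiplier (see \cite{BF}). Deformations lifted from a quotient surface are treated in general in \cite{MS}, and deformations of correspondences in \cite{LMM}. The closest precedent is the work of Lee, Lyubich, Makarov and Mukherjee on families of Schwarz reflections, where a quasiconformal deformation shows that the position of the escaping critical value is a locally invertible function of the parameter \cite[Theorem 1.3]{LLMM1}, \cite[Theorem 7.1]{LLMM2}. Those families are antiholomorphic, and the conclusion there is topological. The use of the rigidity of the sphere with three marked points comes from \cite{T}. Our contribution is to observe that the deformation, together with Rad\'o's theorem and a short uniqueness lemma, gives the whole analyticity theorem.

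Section \ref{prelim} recalls the setting. In Section \ref{unique} we prove the uniqueness lemma, which characterizes the projection from $\Omega_a$ to the modular surface without reference to a fundamental domain. In Section \ref{anal} we carry out the deformation and deduce the theorem.

\section{Preliminaries and notation}\label{prelim}

Sections \ref{orbits}--\ref{orbifold} contain the background needed to state the theorem; see \cite[Section 3]{BL} and \cite[Section 2]{T}. All of it concerns one parameter at a time.

\subsection{Grand orbits}\label{orbits}

We have $\F_a=J_a\circ Cov_0^Q$, where
\begin{equation}\label{cov}
Cov_0^Q(Z)=\tfrac12\left(-Z\pm\sqrt{12-3Z^2}\right)
\end{equation}
sends $Z$ to the other two points of its $Q$-fibre, counted with multiplicity. The {\it grand orbits} are the classes of the equivalence relation $\sim$ generated by $\F_a$; they are countable. If $Z_1,Z_2,Z_3$ is a fibre of $Q$, in any order, then $J_a(Z_1)\in\F_a(Z_2)\cap\F_a(Z_3)$. Hence $\sim$ is also the equivalence relation generated by $J_a$ and the fibres of $Q$. In particular $1\sim-2$ and $-1\sim2\sim v_a$, where $v_a:=J_a(2)$ is the {\it critical value}.

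\subsection{The parabolic fixed point}

One branch of $\F_a$ sends $1$ to $J_a(-2)\ne1$. The other has the expansion
$$1+u\ \mapsto\ 1+u+cu^2+O(u^3),\qquad c=\frac{a-7}{3(a-1)}$$
\cite[Proposition 3.6]{BL}. The {\it parabolic axis} is the line $1+c^{-1}\R$, or the real line if $a=7$. Suppose that $a\neq7$, and that a forward orbit $1+u_n$ converges to $1$ with all $u_n\ne0$. Then $1/u_{n+1}=1/u_n-c+o(1)$, and so
\begin{equation}\label{direction}
nu_n\to-1/c.
\end{equation}

\subsection{The loci $\K$ and $\m$}

A {\it Klein combination pair} consists of open fundamental domains $\Delta_J$ for $J_a$ and $\Delta_Q$ for the fibres of $Q$, with $\Delta_J\cup\Delta_Q=\widehat\C\setminus\{1\}$. Their boundaries are required to be piecewise smooth Jordan curves, as in \cite[Section 2]{T}, with a common tangent at $1$ transverse to the parabolic axis. The locus $\K$ is the set of $a$ which admit such a pair. We fix one pair for each $a\in\K$, arbitrarily, and put
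$$E_-:=\overline{\Delta_J},\qquad E_+:=J_a(E_-)=\widehat\C\setminus\Delta_J\subset\Delta_Q\cup\{1\}.$$
Then $\F_a^{-1}(E_-)\subset\widehat\C\setminus\Delta_Q\subset E_-$ \cite[proof of Proposition 3.5]{BL}. The {\it limit sets} are the nested intersections of compact sets
$$\Lambda_-:=\bigcap_{n\ge0}\F_a^{-n}(E_-),\qquad \Lambda_+:=J_a(\Lambda_-)=\bigcap_{n\ge0}\F_a^{n}(E_+).$$
Directly from these definitions:
\begin{enumerate}
\item[(a)] $\Lambda_-\cap E_+=\{1\}$;
\item[(b)] each point of $\Lambda_-$ has an $\F_a$-image in $\Lambda_-$;
\item[(c)] if $y\notin\Lambda_-$, then $\F_a^n(y)\cap E_-=\emptyset$ for all large $n$.
\end{enumerate}
The {\it regular set} $\Omega_a:=\widehat\C\setminus(\Lambda_-\cup\Lambda_+)$ is an open union of grand orbits, containing $a$ and $\infty$ but not $1$.

The set $\m$ consists of the $a\in\K$ for which $\Lambda_+$ is connected. Its root is $a=7$, so \eqref{direction} applies throughout $\K\setminus\m$. For $a\in\K\setminus\m$ the points $-1$ and $v_a$ lie in $\Omega_a$, for the usual reason. (The critical point $-1$ of $Q$ is not in $E_+$. If it were in $\Lambda_-$, then (b) would give $2\in\Lambda_+$. The two-valued map \eqref{cov} is branched over $2$, so it takes continua containing $2$ to continua. Hence every $\F_a^n(E_+)$ would be connected, and so would $\Lambda_+$.)

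\subsection{The orbifold $\Omega_a/\langle\F_a\rangle$ and canonical maps}\label{orbifold}

For $a\in\K$, the space of grand orbits in $\Omega_a$ is conformally a once-punctured sphere, with cone points $[a]$ and $[\infty]$ of orders $2$ and $3$ \cite[Section 2.7]{T}. Let $\Theta_a$ be its unique conformal isomorphism onto $\HH/PSL(2,\Z)$ matching the cone points. We identify $\HH/PSL(2,\Z)$ with $\C$ by the modular function $j$, normalized by $j(e^{2\pi i/3})=0$ and $j(i)=1$. The map $j:\HH\to\C$ is locally biholomorphic outside the closed discrete set $j^{-1}\{0,1\}$ of {\it torsion points}.

In this notation $Z\mapsto\Theta_a([Z])$ is a holomorphic surjection
$$\theta_a:\Omega_a\to\C,\qquad\theta_a(\infty)=0,\quad\theta_a(a)=1,$$
each fibre of which is a grand orbit. For $a\in\K\setminus\m$ we write
$$\chi(a):=\theta_a(v_a)=\theta_a(-1).$$
The {\it critical relation} parameters are those with $\chi(a)\in\{0,1\}$.

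\begin{defi}[{\cite[Definition 3.1]{T}}]
Let $\U\subset\K\setminus\m$ be open. A map $\psi:\U\to\HH$ is {\it canonical} if it is continuous and $j\circ\psi=\chi$.
\end{defi}

\subsection{Two classical theorems}

\noindent{\bf The Ahlfors--Bers theorem} \cite{AB}. {\it Let $\mu_t$, $|t|<\varepsilon$, be measurable Beltrami coefficients on $\widehat\C$, with $\sup_t\|\mu_t\|_\infty<1$ and with $\mu_t(Z)$ holomorphic in $t$ for almost every $Z$. Then there is a unique quasiconformal homeomorphism $h_t$ of $\widehat\C$ which has coefficient $\mu_t$ and fixes three given points, and $t\mapsto h_t(Z)$ is holomorphic for every $Z$.}

\medskip
\noindent{\bf Rad\'o's theorem} \cite{Ra}, \cite[Theorem 12.14]{Ru}. {\it A continuous complex-valued function on an open subset of $\C$ which is holomorphic outside its zero set is holomorphic.}

\medskip
We also use an elementary fact. If $p$ is an open holomorphic map and $q$ is a holomorphic function constant on the fibres of $p$, then $q=r\circ p$ with $r$ holomorphic on the image of $p$.

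\section{Uniqueness of the projection $\theta_a$}\label{unique}

A quasiconformal conjugacy need not preserve the smoothness of a Klein combination pair. The next lemma lets us recognize $\theta_a$ without producing a pair. Its first step adapts the classical argument, by Montel's theorem, that backward orbits are dense in a Julia set.

\begin{lemma}\label{uniqueness}
Let $a\in\K\setminus\m$, and let $V\subset\widehat\C\setminus\{1\}$ be an open set containing $a$ and $\infty$. Let $\theta:V\to\C$ be a holomorphic surjection, each fibre of which is a grand orbit of $\F_a$, with $\theta(\infty)=0$ and $\theta(a)=1$. Then $V=\Omega_a$ and $\theta=\theta_a$.
\end{lemma}

\begin{proof}
{\it Step 1: $V$ does not meet $\partial\Omega_a$.} Suppose that $x\in V\cap\partial\Omega_a$. Replacing $x$ by $J_a(x)$ if necessary, we may assume $x\in\Lambda_-$. The grand orbit of $1$ misses $V$. Those of $-1$ and $\infty$ lie in $\Omega_a$, so do not contain $x$, and each is either a fibre of $\theta$ or disjoint from $V$. Hence some disc $D\subset V$ about $x$ misses all three grand orbits. No point equivalent to a point of $D$ is then one of $\pm1,\pm2,\infty$.

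Starting from $f_0=id$, we can therefore define holomorphic maps $f_n:D\to\C\setminus\{\pm1,\pm2\}$ by
$$f_{n+1}=J_a\left(\tfrac12\left(-f_n+\sqrt{12-3f_n^2}\right)\right).$$
By (b) we can choose the square roots so that $f_n(x)\in\Lambda_-$ for all $n$. The family $(f_n)$ is normal by Montel's theorem. By (c), any limit function $f$ maps $D\cap\Omega_a$ into $E_+$. Since $x\in\partial\Omega_a$, it follows that $f(x)\in E_+\cap\Lambda_-=\{1\}$. The $f_n$ omit $1$, so $f\equiv1$ by Hurwitz's theorem. Thus $f_n\to1$ on $D$.

Take $y\in D\cap\Omega_a$. By \eqref{direction}, the orbits $f_n(x)$ and $f_n(y)$ both approach $1$ from the direction $-1/c$. By transversality, a small open sector at $1$ about this direction misses $\partial E_-$, so it lies either inside $E_-$ or outside it. But $f_n(x)\in E_-$ for all $n$, whereas $f_n(y)\notin E_-$ for large $n$. This is a contradiction.

{\it Step 2.} The map $\theta$ is open, because its fibres are countable. By Step 1, $V\cap\Omega_a$ and $V\setminus\Omega_a$ are both open, and they are unions of fibres. Their images partition $\C$ into two open sets, the first of which contains $0$. Hence $V\subset\Omega_a$. It follows that $\theta_a=r\circ\theta$ on $V$, where $r:\C\to\C$ is holomorphic, injective, and fixes $0$ and $1$. So $r$ is the identity. Finally, $\theta$ and $\theta_a$ have the same fibre over every point of $\C$, and so $V=\Omega_a$.
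\end{proof}

\section{Analyticity of canonical maps}\label{anal}

We first invert $\chi$ away from the critical relations.

\begin{prop}\label{inverse}
Let $\U\subset\K\setminus\m$ be open, and let $a_0\in\U$ satisfy $\chi(a_0)\notin\{0,1\}$. Then there is a holomorphic map $t\mapsto a(t)\in\U$, defined near $t=0$, such that $a(0)=a_0$ and
$$\chi(a(t))=\chi(a_0)+t.$$
Consequently $\chi$ is biholomorphic on a neighbourhood of $a_0$.
\end{prop}

\begin{proof}
{\it Step 1: deform the quotient.} Choose a smooth function $\beta$ with compact support in $\C\setminus\{0,1\}$ and $\beta(\chi(a_0))=1$. For small $t\in\C$,
$$g_t(w):=w+t\beta(w)$$
is a diffeomorphism of $\C$ fixing $0$ and $1$. Its Beltrami coefficient $t\beta_{\bar w}/(1+t\beta_w)$ is holomorphic in $t$ and uniformly small. Let $\mu_t$ be the Beltrami coefficient of $g_t\circ\theta_{a_0}$ on $\Omega_{a_0}$, extended by zero to $\widehat\C$. It too is holomorphic in $t$ and uniformly small. Let $h_t$ be the quasiconformal homeomorphism with coefficient $\mu_t$ fixing $1,-1$ and $\infty$, and set
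$$a(t):=h_t(a_0).$$
By the Ahlfors--Bers theorem $a(t)$ is holomorphic. As $h_0=id$, we have $a(0)=a_0$, and so $a(t)\in\U$ for small $t$.

{\it Step 2: $h_t$ conjugates $\F_{a_0}$ to $\F_{a(t)}$.} Since $\theta_{a_0}\circ J_{a_0}=\theta_{a_0}$, the coefficient $\mu_t$ is $J_{a_0}$-invariant. So $h_t\circ J_{a_0}\circ h_t^{-1}$ is a conformal involution. It fixes $1$ and $a(t)$, and hence is $J_{a(t)}$.

Since $\Omega_{a_0}$ is a union of fibres of $Q$, on each of which $\theta_{a_0}$ is constant, $\theta_{a_0}$ factors holomorphically through $Q$. So $\mu_t=Q^*\nu_t$ for a Beltrami coefficient $\nu_t$ of the same norm. Let $k_t$ be the quasiconformal homeomorphism with coefficient $\nu_t$ fixing $2,-2$ and $\infty$. Then $k_t\circ Q\circ h_t^{-1}$ is holomorphic. It is a cubic polynomial with critical points $\pm1$ and corresponding critical values $\mp2$, and the only such polynomial is $Q$. Thus $Q\circ h_t=k_t\circ Q$, so $h_t$ commutes with $Cov_0^Q$.

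{\it Step 3: locate the critical value.} Consider the surjection
$$\theta:=g_t\circ\theta_{a_0}\circ h_t^{-1}:\ h_t(\Omega_{a_0})\to\C.$$
It is holomorphic, because $g_t\circ\theta_{a_0}$ and $h_t$ have the same Beltrami coefficient on $\Omega_{a_0}$. By Step 2 its fibres are grand orbits of $\F_{a(t)}$. Its domain omits $1$, and we have $\theta(\infty)=g_t(0)=0$ and $\theta(a(t))=g_t(1)=1$. Lemma \ref{uniqueness} gives $\theta=\theta_{a(t)}$. Evaluating at the fixed point $-1$ of $h_t$, we obtain
$$\chi(a(t))=g_t(\chi(a_0))=\chi(a_0)+t.$$
In particular the holomorphic map $t\mapsto a(t)$ is injective. It is therefore a biholomorphism onto a neighbourhood of $a_0$, with inverse $\chi-\chi(a_0)$.
\end{proof}

\begin{teor}[{\cite[Theorem 5.1]{T}}]\label{main}
Every canonical map $\psi:\U\to\HH$, on any open set $\U\subset\K\setminus\m$, is analytic.
\end{teor}

\begin{proof}
Suppose first that $\psi(a)$ is not a torsion point. As $\psi$ is continuous, near $a$ it is the composition of $\chi$ with a holomorphic local inverse of $j$. By Proposition \ref{inverse}, $\psi$ is holomorphic near $a$.

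Now let $a_0\in\U$ be arbitrary. The torsion points form a closed discrete set, so on a small disc about $a_0$ no value of $\psi$ other than $\psi(a_0)$ can be a torsion point. On this disc the continuous function $\psi-\psi(a_0)$ is therefore holomorphic outside its zero set. By Rad\'o's theorem it is holomorphic on the whole disc.
\end{proof}

The deformation gives two further facts. The first is a local counterpart of the injectivity conjectured in \cite[Conjecture 7.2]{T}. The second is proved in \cite[Theorem 5.2]{T} by a separate argument.

\begin{cor}
Let $\psi:\U\to\HH$ be canonical, and let $\U^*$ be the open set obtained from $\U$ by deleting the critical relation parameters. Then:

(i) $\psi'$ has no zeros in $\U^*$;

(ii) $\F_a$ and $\F_b$ are quasiconformally conjugate whenever $a$ and $b$ lie in the same component of $\U^*$.
\end{cor}

\begin{proof}
(i) By Proposition \ref{inverse}, $(j\circ\psi)'=\chi'\ne0$ on $\U^*$.

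(ii) The parameters $a(t)$ fill a neighbourhood of $a_0$, and $h_t$ conjugates $\F_{a_0}$ to $\F_{a(t)}$. So the quasiconformal conjugacy classes partition $\U^*$ into open sets.
\end{proof}

\end{document}
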